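\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}

\title[Photo-acoustic pressure of a plasmonic nanoparticle]
{A short proof of the asymptotics of the photo-acoustic pressure
generated by a plasmonic nanoparticle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ghandriche and Sini recover the sound speed, the mass density and the
permittivity of a body from the pressure that a plasmonic nanoparticle
produces at one boundary point. Their method rests on an asymptotic formula for
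a time average of this pressure before, during and after the arrival of the
signal from the particle. We give a short proof of that formula. Integrating in
time first shows that the average is the integral of the absorbed energy
against a single bounded function, which is Lipschitz behind the wave front.
The three regimes then follow together from two $L^2$ bounds on the electric
field. We obtain these bounds from the Helmholtz decomposition and Hardy's
inequality, without the Green's tensor of the medium. The error terms are the
original ones. The printed coefficients require two corrections, and we show
that both are necessary.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

\subsection{The mathematical model}\label{model}

Photo-acoustic imaging illuminates a body and records the sound emitted as the
absorbed light heats it; see \cite{KK,SU} for the mathematical theory. If the
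body absorbs little, one can inject a nanoparticle and illuminate it near a
plasmonic resonance, so that the particle becomes the main source of sound
\cite{TV,GSMaxwell,GS}. Our purpose is to give a simpler proof of
\cite[Theorem 1.1]{GS}, which describes this sound in an acoustically
heterogeneous body.

Let $\Omega\subset\R^3$ be a bounded $C^2$ domain and let $z\in\Omega$. The
particle is $D=z+aB$, where $a$ is small and $B$ is a $C^2$ domain with
$0\in B\subset\{|y|\le 1\}$. The electric field $u_1$ solves
\begin{equation}\label{maxwell}
\curl\curl u_1-\omega^2\mu\,\varepsilon\,u_1=0\quad\text{in }\R^3,
\qquad u_1-E^i\ \text{outgoing}.
\end{equation}
Here $\mu>0$ is constant, $E^i$ is a plane wave of unit amplitude, and outgoing
refers to the Silver--M\"uller condition. The permittivity $\varepsilon$ equals
a constant $\epsilon_\infty>0$ outside $\Omega$, a function
$\epsilon_0\in C^1(\overline\Omega)$ in $\Omega\setminus D$, and
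\[
\epsilon_p=\epsilon_p(\omega)=\epsilon_\infty
\Bigl(1+\frac{\omega_p^2}{\omega_0^2-\omega^2+i\gamma_p\omega}\Bigr)
\]
in $D$. We write $u_0$ for the field in the absence of the particle.

The function $\Re\epsilon_0$ is fixed and positive on $\overline\Omega$. The
losses may depend on $a$: the function $\Im\epsilon_0$ stays bounded in $C^1$,
while $\gamma_p$ and
\[
\bm\gamma:=\|\Im\epsilon_0\|_{L^\infty(\Omega)}
\]
tend to zero with $a$. The frequency $\omega$ stays in a compact subset of
$(0,\infty)\setminus\{\omega_0\}$, so $\epsilon_p$ is bounded.

The sound speed $c$ and the density $\rho$ are positive functions in
$C^\infty(\R^3)$, with $c$ and $1/c$ bounded. Omitting a constant factor in the
source, as in \cite{GS}, the pressure solves
\begin{equation}\label{wave}
\partial_t^2p-Lp=0,\qquad p|_{t=0}=q:=\Im(\varepsilon)\,|u_1|^2,
\qquad\partial_tp|_{t=0}=0,
\end{equation}
where $L=c^2\rho\,\div(\rho^{-1}\nabla\,\cdot\,)$. We fix a point
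$x\in\partial\Omega$ and an arbitrary observation time $T$, and study the
average
\[
p^\star(x,s):=\int_0^s2r\int_0^rp(x,t)\,dt\,dr,\qquad 0\le s\le T .
\]
The constants in $\cO$ and $\lesssim$ do not depend on $a$, $\omega$ or $s$. The
symbol $\sim$ means that $\lesssim$ holds in both directions.

\subsection{Integral representation of the pressure}

The travel time $\tau$ is the distance of the complete metric
$g=c^{-2}|dy|^2$. Its balls are denoted by
$RV_\tau(x,s):=\{y:\tau(x,y)\le s\}$.

\begin{hypothesis}\label{hyp}
Each $y\in\overline\Omega$ is joined to $x$ by exactly one geodesic of
$(\R^3,g)$, and is not conjugate to $x$ along it.
\end{hypothesis}

This is what we use of the geodesic hypotheses of \cite{GS}, understood in the
sense required by the expansion of the Green's kernel used there. A second ray,
even one passing outside $\Omega$, would carry a second front, and the leading
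coefficient of the expansion would be infinite at a conjugate point. That
coefficient is
\begin{equation}\label{alpha}
\alpha_{-1}(y,x)=\frac1{2\pi}
\Bigl(\frac{\rho(x)}{\rho(y)}\,
\det\bigl(-\tfrac12\nabla_x\nabla_y\tau^2(x,y)\bigr)\Bigr)^{1/2};
\end{equation}
this is \cite[(1.11)]{GS}, with the line integral evaluated as in
\cite[Section 1.4]{GS}.

Let $G(x,t,y)$ be the Green's kernel of $\partial_t^2-L$ with source at $y$,
vanishing for $t<0$. Then
\begin{equation}\label{repr}
\int_0^rp(x,t)\,dt=\int_\Omega G(x,r,y)\,q(y)\,dy .
\end{equation}
For $q\in C_c^\infty(\Omega)$ this holds because $\int_0^rp\,dt$ solves the wave
equation with Cauchy data $(0,q)$. For rough $q$ it is the formula by which the
pressure at the single point $x$ is understood, here as in \cite{GS}. By
\eqref{exact} below, one obtains the same $p^\star$ by approximating $q$ in
$L^1(\Omega)$ with smooth data.

\begin{proposition}\label{green}
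Under Hypothesis \ref{hyp} there is $V\in C^1(\R\times\overline\Omega)$ such
that, for $t>0$ and $y\in\Omega$,
\begin{equation}\label{G}
G(x,t,y)=A(y)\,\delta\bigl(t^2-\tau^2(x,y)\bigr)
+V(t,y)\,\mathbf 1_{\{t>\tau(x,y)\}},
\end{equation}
where $A\in C^\infty(\overline\Omega)$ is given by
\begin{equation}\label{A}
A(y)=\frac{c(x)}{c(y)}\,\alpha_{-1}(y,x)
=c(x)\,\alpha_{-1}(y,x)\,|\nabla_y\tau(y,x)| .
\end{equation}
\end{proposition}

We call $V$ the regular part of $G$. The structure \eqref{G} is classical
\cite{Friedlander,Romanov}, and it is taken from the literature in \cite{GS}. We
include its derivation in Section \ref{proofgreen} in order to have the exact
amplitude and to cover all times under Hypothesis \ref{hyp}.

\subsection{Statement of the results}

Let $P$ be the orthogonal projection of $L^2(\R^3)^3$ onto gradients, that is,
the Fourier multiplier $\xi\xi^{\top}/|\xi|^2$. The magnetization operator is
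$\nabla M=\mathbf 1_DP\mathbf 1_D$, acting on $L^2(D)^3$. It is self-adjoint, and
by scaling its spectrum $\Sigma\subset[0,1]$ depends only on $B$. The exponent
$h\in[0,1)$ measures how close $\omega$ comes to a resonance:
\begin{equation}\label{freq}
|f_\lambda(\omega)|\gtrsim a^h\quad\text{uniformly for }\lambda\in\Sigma,
\qquad
f_\lambda(\omega):=\epsilon_0(z)-\bigl(\epsilon_0(z)-\epsilon_p(\omega)\bigr)\lambda .
\end{equation}
For $h=0$ this says that $\omega$ stays away from the resonances. For $0<h<1$
it holds in the regime $|\omega^2-\omega_{n_0}^2|\sim a^h$ of \cite{GS}, where
$\omega_{n_0}$ is an isolated resonance; see Section \ref{dispersion}.

The entrance and exit times are
\[
\tau_1:=\inf_{y\in D}\tau(x,y)-a,\qquad \tau_2:=\sup_{y\in D}\tau(x,y)+a,
\]
and the coefficients in the main theorem are
\begin{align*}
\Psi_1(x,y)&:=\Im(\epsilon_p)\,c(x)\,\alpha_{-1}(y,x)\,|\nabla_y\tau(y,x)|
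=\Im(\epsilon_p)\,A(y),\\
\Psi_2(x,z,s)&:=\Psi_1(x,z)+\Im(\epsilon_p)\int_{\tau_2}^s2r\,V(r,z)\,dr .
\end{align*}

\begin{theorem}\label{main}
In the setting of Section \ref{model}, assume Hypothesis \ref{hyp} and
\eqref{freq}. The following hold as $a\to0$, uniformly for $s\in[0,T]$.
\begin{enumerate}
\item If $s<\tau_1$, then $p^\star(x,s)=\cO(\bm\gamma)$.
\item If $s>\tau_2$, then
\[
p^\star(x,s)=\Psi_2(x,z,s)\int_D|u_1|^2\,dy+\cO(a^{4-2h})+\cO(\bm\gamma).
\]
\item If $\tau_1\le s\le\tau_2$, then for every $z^\star\in D$,
\[
p^\star(x,s)=\Psi_1(x,z^\star)\int_{D\cap RV_\tau(x,s)}|u_1|^2\,dy
+\cO(a^{4-2h})+\cO(\bm\gamma).
\]
\end{enumerate}
\end{theorem}

The next theorem contains everything that we need about the electric field.

\begin{theorem}\label{field}
In the setting of Section \ref{model}, assume \eqref{freq}. For small $a$,
problem \eqref{maxwell} has a unique solution, and
\begin{equation}\label{bounds}
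\|u_1\|_{L^2(D)}^2\lesssim a^{3-2h},\qquad \|u_1\|_{L^2(\Omega)}^2\lesssim1 .
\end{equation}
\end{theorem}

Our deduction of the second bound from the first does not use \eqref{freq}.
Theorem \ref{main} therefore holds, with or without \eqref{freq}, for every
solution that satisfies the first bound. That bound is the a priori estimate on
which the proof in \cite{GS} relies, so \eqref{freq} excludes no case treated
there.

\subsection{Comparison with earlier work}\label{comparison}

Theorem \ref{main} is due to Ghandriche and Sini \cite[Theorem 1.1]{GS}. Our
formulas differ from the printed ones in two places.
\begin{enumerate}
\item[(a)] The constant factor $c(x)$ in $\Psi_1$, and hence in the first term
of $\Psi_2$, is absent from \cite{GS}.
\item[(b)] In \cite{GS} the regular part $V(r,z)$ is written as a series
$\sum_{k\ge0}\alpha_k(z,x)(r^2-\tau^2)^k/k!$, whose coefficients are obtained by
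integration along the geodesic. For smooth $c$ and $\rho$, such a series is in
general only asymptotic at the front.
\end{enumerate}
Choose the unit of time so that $c(x)=1$, and let the series stand for the
regular part of $G$, which is its role in \cite[(1.9)]{GS}. Then the formulas
coincide. Without either convention the printed statement is false, as Section
\ref{examples} shows. The reconstruction of $c$ and $\rho$ in
\cite[Section 1.4]{GS} uses the time and the height of the jump of $p^\star$.
Only the height changes, by the constant $c(x)$.

The proof in \cite{GS}, the only one we know of, integrates first over geodesic
spheres, returns to volume integrals by the coarea formula, and treats the three
time ranges separately. It also uses an $L^4$ regularity result for $u_1$, a
comparison of $u_1$ with $u_0$ outside $D$, and the first bound in
\eqref{bounds}. These three facts rest on \cite{GSMaxwell}, where the
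singularities of the heterogeneous Green's tensor are analysed under a smallness
condition on $\epsilon_0-\epsilon_\infty$, and the field is expanded in three
families of eigenfunctions.

Two observations replace these steps. First, the weight $2r$ turns the front in
\eqref{G} into a unit mass in time. Thus $p^\star$ has a bounded kernel, and only
$L^1$ norms of $q$ matter. Second, the heterogeneous Maxwell system is solved
exactly by a gradient when the source is $\epsilon_0\nabla\psi$, and by Hardy's
inequality the rest of a source supported in $D$ contributes only $\cO(a)$. No
smallness of $\epsilon_0-\epsilon_\infty$ is needed.

We keep from \cite{GS,GSMaxwell} the use of \eqref{repr}, the freezing of
coefficients on $D$, and the reduction to $\nabla M$. Bounding a plasmonic field
by the inverse distance to a spectrum is familiar for homogeneous backgrounds
\cite{ADM,ARYZ}. The Helmholtz decomposition is a standard tool for volume
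integral operators \cite{FP,CDS}, and a vector potential is used with Sobolev's
inequality in \cite[Section 3]{BCT} to gain a power of the size of a small
defect. A regular part of finite smoothness, as in \eqref{G}, is used for imaging
with bubbles in \cite{SS}.

Section \ref{proofmain} deduces Theorem \ref{main} from Theorem \ref{field} and
Proposition \ref{green}, both of which are proved in Section \ref{aux}. The
appendix serves only to compare our statement with that of \cite{GS}.

\section{Proof of Theorem \ref{main}}\label{proofmain}

For $y\in\Omega$, the measure $2r\,\delta(r^2-\tau^2(x,y))\,dr$ on $r>0$ is the
unit mass at $r=\tau(x,y)$. Multiply \eqref{repr} by $2r$, insert \eqref{G}, and
integrate in $r$ before $y$. Fubini's theorem gives
\begin{equation}\label{exact}
p^\star(x,s)=\int_{\Omega\cap RV_\tau(x,s)}K(s,y)\,q(y)\,dy,
\qquad
K(s,y):=A(y)+\int_{\tau(x,y)}^s2r\,V(r,y)\,dr .
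\end{equation}
The functions $A$ and $V$ are $C^1$ and $\tau(x,\cdot)$ is Lipschitz. Hence $K$ is
bounded on $[0,T]\times\overline\Omega$, and $K(s,\cdot)$ varies by $\cO(a)$ on
$D$.

By \eqref{bounds}, the contribution of $\Omega\setminus D$ to \eqref{exact} is
$\cO(\bm\gamma\|u_1\|^2_{L^2(\Omega)})=\cO(\bm\gamma)$. If $s<\tau_1$, then $D$
does not meet $RV_\tau(x,s)$, and (1) follows.

On $D$, replace $K(s,y)$ by $K(s,z^\star)$, where $z^\star\in D$ is arbitrary. The
error is $\cO(a\|u_1\|^2_{L^2(D)})$. Thus, for all $s\in[0,T]$,
\begin{equation}\label{alltimes}
p^\star(x,s)=\Im(\epsilon_p)\,K(s,z^\star)\int_{D\cap RV_\tau(x,s)}|u_1|^2\,dy
+\cO(a^{4-2h})+\cO(\bm\gamma),
\end{equation}
and this remains true if $K(s,z^\star)$ is changed by $\cO(a)$. Both $\tau_1$ and
$\tau_2$ lie within $\cO(a)$ of $\tau(x,z^\star)$. If $s>\tau_2$, then
$D\subset RV_\tau(x,s)$; taking $z^\star=z$ and moving the lower limit in $K$ to
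$\tau_2$ gives (2). If $\tau_1\le s\le\tau_2$, then
$K(s,z^\star)=A(z^\star)+\cO(a)$, which gives (3). \qed

\section{Well-posedness, field estimates and the Green's kernel}\label{aux}

In the first two subsections, $\|\cdot\|$ is the norm of $L^2(\Omega)$. Sources
are extended by zero, and the resulting fields are restricted to $\Omega$.

\subsection{The medium without the particle}

Let $\kappa=\omega\sqrt{\mu\epsilon_\infty}$ and
$\Phi_\kappa(y)=e^{i\kappa|y|}/(4\pi|y|)$. The outgoing solution of
$\curl\curl u-\kappa^2u=\omega^2\mu J$ is
\[
\mathcal TJ:=\epsilon_\infty^{-1}(\kappa^2+\nabla\div)(\Phi_\kappa*J).
\]
Set $\mathcal Au:=u-\mathcal T((\epsilon_0-\epsilon_\infty)u)$. Then
$\mathcal Au_0=E^i$, and \eqref{maxwell} is equivalent to the
Lippmann--Schwinger equation
\begin{equation}\label{LS}
\mathcal Au_1=E^i+\mathcal T\bigl((\epsilon_p-\epsilon_0)\mathbf 1_Du_1\bigr)
\quad\text{in }L^2(\Omega)^3 .
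\end{equation}
We use the following uniqueness theorem, a special case of the main result of
\cite{BCT}. If the permittivity is real, positive and Lipschitz on
$\overline\Omega$, and equals $\epsilon_\infty$ outside, then the only outgoing
solution of the source-free Maxwell system at a frequency $\omega>0$ is zero.

\begin{lemma}\label{background}
For small $a$, the operator $\mathcal A$ is invertible, $\|u_0\|\lesssim1$ and
$\sup_D|u_0|\lesssim1$. The operator $\mathcal R:=\mathcal A^{-1}\mathcal T$
satisfies
\begin{equation}\label{R}
\mathcal R(\epsilon_0\nabla\psi)=-\nabla\psi,\qquad
\|\mathcal R(J+\curl W)\|\lesssim\|J\|+\|W\|
\end{equation}
for all $J\in L^2(\Omega)^3$ and all $\psi,W\in H^1$ with compact support in
$\Omega$.
\end{lemma}

\begin{proof}
Let $P_\Omega=\mathbf 1_\Omega P\mathbf 1_\Omega$, so that $0\le P_\Omega\le I$.
Since $PJ=-\nabla\div(\Phi_0*J)$, the kernel of
$\mathcal T+\epsilon_\infty^{-1}P_\Omega$ and its $\omega$-derivative are
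$\cO(|y-y'|^{-1})$. This operator is therefore compact and norm continuous in
$\omega$.

Suppose first that $\epsilon_0$ is real, and put
$m=\epsilon_0/\epsilon_\infty-1$. Then $\mathcal A$ is a compact perturbation of
$I+P_\Omega m$. The latter is invertible, because
$I+P_\Omega^{1/2}mP_\Omega^{1/2}\ge\min(1,1+\inf m)>0$, and $I+XY$ is invertible
whenever $I+YX$ is. By the uniqueness theorem and the Fredholm alternative,
$\mathcal A$ is invertible. The inverse is bounded uniformly in $\omega$, by
continuity. Restoring $\Im\epsilon_0$ changes $\mathcal A$ by
$\cO(\bm\gamma)=o(1)$, so the bound persists. In particular $\|u_0\|\lesssim1$.

The definition of $\mathcal T$ gives
$\epsilon_\infty\mathcal T\nabla\psi=-\nabla\psi$ and
$\mathcal T\curl W=\omega^2\mu\curl(\Phi_\kappa*W)$. The first identity says that
$\mathcal A\nabla\psi=-\mathcal T(\epsilon_0\nabla\psi)$. The second gives
$\|\mathcal T\curl W\|\lesssim\|W\|$, as $\nabla\Phi_\kappa$ is locally
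integrable. This proves \eqref{R}.

Finally, $\div(\epsilon_0u_0)=0$ in $\Omega$, and hence
\[
-\Delta u_0=\omega^2\mu\epsilon_0u_0
+\nabla(\epsilon_0^{-1}\nabla\epsilon_0\cdot u_0).
\]
By interior estimates for the Laplacian, a local $L^\ell$ bound on $u_0$ yields a
local $W^{1,\ell}$ bound, for $1<\ell<\infty$. Apply this with $\ell=2$ and then
$\ell=6$, using $W^{1,2}\subset L^6$ and $W^{1,6}\subset L^\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{field}}

Place the origin at $z$, and let $F\in L^2(D)^3$. Its Helmholtz decomposition in
$\R^3$ is
\[
F=\nabla\phi+\curl W,\qquad
\widehat\phi=-\frac{i\xi\cdot\widehat F}{|\xi|^2},\qquad
\widehat W=\frac{i\xi\times\widehat F}{|\xi|^2},
\]
and $\nabla\phi=PF$. With the unitary Fourier transform, Hardy's inequality gives
\begin{equation}\label{hardy}
\int_{\R^3}\bigl(|\phi|^2+|W|^2\bigr)\,dy
=\int_{\R^3}\frac{|\widehat F|^2}{|\xi|^2}\,d\xi
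\le4\int_{\R^3}|\nabla\widehat F|^2\,d\xi
=4\int_D|y|^2|F|^2\,dy\le4a^2\|F\|^2 .
\end{equation}
Fix $\chi\in C_c^\infty(\Omega)$, independent of $a$ and equal to $1$ near $z$,
and put $\zeta=\chi/\epsilon_0$. For small $a$,
\[
F=\chi F=\epsilon_0\nabla(\zeta\phi)+\curl(\chi W)
-\epsilon_0\phi\nabla\zeta-\nabla\chi\times W .
\]
Apply $\mathcal R$ and use \eqref{R}. The first term is mapped to
$-\zeta PF-\phi\nabla\zeta$. By \eqref{hardy}, the field $\phi\nabla\zeta$ and the
images of the other three terms have norm $\cO(a\|F\|)$. Therefore
\begin{equation}\label{key}
\|\epsilon_0\mathcal RF+\nabla M(F)\|_{L^2(D)}\lesssim a\|F\| .
\end{equation}

Equation \eqref{LS} reads
\begin{equation}\label{LS2}
u_1=u_0+\mathcal R\bigl((\epsilon_p-\epsilon_0)\mathbf 1_Du_1\bigr),
\end{equation}
so it suffices to solve it on $D$. Multiply it by $\epsilon_0$, and use
\eqref{key} together with $\epsilon_0=\epsilon_0(z)+\cO(a)$ on $D$. It becomes
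\[
(\Lambda+\mathcal E)u_1=\epsilon_0u_0\quad\text{in }L^2(D)^3,\qquad
\Lambda:=\epsilon_0(z)-(\epsilon_0(z)-\epsilon_p)\nabla M,
\]
where $\mathcal E$ is a linear operator of norm $\cO(a)$. By the spectral theorem
and \eqref{freq}, $\Lambda^{-1}$ has norm $\cO(a^{-h})$. Since $h<1$, a Neumann
series gives a unique solution, and
\[
\|u_1\|_{L^2(D)}\lesssim a^{-h}\|u_0\|_{L^2(D)}\lesssim a^{3/2-h}.
\]
Finally, \eqref{LS2} gives $\|u_1\|\lesssim\|u_0\|+\|u_1\|_{L^2(D)}\lesssim1$.
\qed

\subsection{Proof of Proposition \ref{green}}\label{proofgreen}

We follow Hadamard's construction, see \cite{Friedlander} or
\cite[Section 17.4]{Hormander}, and stop after finitely many terms. Write
$\tau=\tau(x,\cdot)$ and $\Box=\partial_t^2-L$. The operator $L$ is the divergence,
with respect to $d\nu=dy/(\rho c^2)$, of the $g$-gradient. It is thus symmetric in
$L^2(d\nu)$, and by reciprocity $w(t,y):=(\rho c^2)(y)\,G(x,t,y)$ satisfies
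\[
\Box w=(\rho c^2)(x)\,\delta_{(0,x)},\qquad w=0\ \text{ for }t<0 .
\]

By Hypothesis \ref{hyp}, $\overline\Omega$ lies in the complement $\mathcal U$ of
the cut locus of $x$. On $\mathcal U$ we use the normal coordinates
$v=\exp_x^{-1}y=-\frac12c(x)^2\nabla_x\tau^2(x,y)$, which range over a star-shaped
open set. Write $d\nu=j\,dv$ and $X=v\cdot\nabla_v$. By Gauss's lemma the
$g$-gradient of $\tau^2$ is $2X$, so $L\tau^2=6+2X\log j$. Put
\[
\Theta_{-1}=\frac{\delta(t-\tau)}{2\tau},\qquad
\Theta_k=\frac{(t^2-\tau^2)^k}{k!}\,\mathbf 1_{\{t>\tau\}}\quad(k\ge0).
\]
For $U\in C^\infty(\mathcal U)$ one has Hadamard's identities
\begin{align*}
\Box(U\Theta_k)&=4j^{-1/2}\bigl[(X+k+1)(j^{1/2}U)\bigr]\Theta_{k-1}-(LU)\Theta_k
&&\text{if }k\ge0,\\
\Box(U\Theta_{-1})&=2\pi c(x)^3U(x)\,\delta_{(0,x)}-(LU)\Theta_{-1}
&&\text{if }j^{1/2}U\text{ is constant}.
\end{align*}
Away from $(0,x)$ they follow from the chain rule. The term supported at $(0,x)$
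is identified by dilating $(t,v)$, which reduces it to the case of constant
coefficients, that is, to Kirchhoff's formula.

Let $U_{-1}$ be the multiple of $j^{-1/2}$ with
$2\pi c(x)^3U_{-1}(x)=(\rho c^2)(x)$, and let
\[
U_k(v)=\tfrac14\,j^{-1/2}(v)\int_0^1\sigma^k\,(j^{1/2}LU_{k-1})(\sigma v)\,d\sigma,
\qquad 0\le k\le3 .
\]
For $w_3=\sum_{k=-1}^3U_k\Theta_k$ the identities telescope. Hence $e:=w-w_3$
satisfies
\[
\Box e=(LU_3)\Theta_3\in H^3_{\rm loc}(\R\times\mathcal U),
\]
and $e=0$ for $t<\tau$ by finite speed of propagation.

To see that $e$ is $C^1$ we use \cite[Theorems 18.1.31 and 26.1.4]{Hormander}. On
an open set where $\Box u\in H^3_{\rm loc}$, the distribution $u$ is microlocally
$H^4$ at every non-characteristic covector, and microlocal $H^4$ regularity
propagates along null bicharacteristics. Take a characteristic covector over
$(t,y)\in[0,\infty)\times\overline\Omega$, and follow its bicharacteristic
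backwards in time.
\begin{itemize}
\item Suppose that it passes over $(0,x)$. By Hypothesis \ref{hyp} it runs along
the minimizing geodesic from $x$ to $y$. It therefore reaches negative times,
where $e=0$, without leaving $\R\times\mathcal U$.
\item Suppose that it does not. Then $w$ is regular along it, since $\Box w=0$
there and $w=0$ for $t<0$. Also $w_3$ is regular at the given covector: away from
$(0,x)$ its singularities are conormal to the cone $t=\tau$, so they lie on
bicharacteristics over $(0,x)$.
\end{itemize}
In both cases $e$ is $H^4$ at the given covector. Thus $e$ is of class
$H^4_{\rm loc}\subset C^1$ near $\R\times\overline\Omega$, and \eqref{G} holds with
\[
A=\frac{U_{-1}}{\rho c^2},\qquad
V=\frac1{\rho c^2}\Bigl(e+\sum_{k=0}^3U_k\frac{(t^2-\tau^2)^k}{k!}\Bigr).
\]
Finally, $j^{-1}=\rho c^2\det(\partial v/\partial y)$ and
$\partial v/\partial y=I$ at $y=x$. Hence
\[
A(y)=\frac1{2\pi c(x)^3}
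\Bigl(\frac{(\rho c^2)(x)}{(\rho c^2)(y)}\det\frac{\partial v}{\partial y}\Bigr)^{1/2},
\qquad
\det\frac{\partial v}{\partial y}=c(x)^6\det\bigl(-\tfrac12\nabla_x\nabla_y\tau^2\bigr).
\]
With \eqref{alpha} and the eikonal equation $|\nabla_y\tau|=1/c(y)$, this is
\eqref{A}. \qed

\section{Appendix. The frequency condition and the two corrections}

\subsection{The dispersion equation}\label{dispersion}

Let $\lambda_{n_0}\in(0,1)$ be an isolated point of $\Sigma$; the only possible
accumulation point of $\Sigma$ is $1/2$, see \cite{FP}. Put
$Q(\omega)=\omega_0^2-\omega^2+i\gamma_p\omega$. The resonance $\omega_{n_0}$ is the
zero of $f_{\lambda_{n_0}}$ with positive real part, so
\[
Q(\omega_{n_0})=-\frac{\lambda_{n_0}\epsilon_\infty\omega_p^2}
{\lambda_{n_0}\epsilon_\infty+(1-\lambda_{n_0})\epsilon_0(z)} .
\]
Suppose that $|\omega^2-\omega_{n_0}^2|\sim a^h$ with $0<h<1$. Then $\omega$ and
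$\omega_{n_0}$ tend to the same real limit, which exceeds $\omega_0$. Consequently
\[
|f_{\lambda_{n_0}}(\omega)|
=\lambda_{n_0}\epsilon_\infty\omega_p^2\,
\frac{|\omega-\omega_{n_0}|\,|\omega+\omega_{n_0}-i\gamma_p|}
{|Q(\omega)\,Q(\omega_{n_0})|}\sim a^h .
\]
On the rest of $\Sigma$, the quantity
$f_\lambda=\epsilon_0(z)(1-\lambda/\lambda_{n_0})
+(\lambda/\lambda_{n_0})f_{\lambda_{n_0}}$
stays away from zero for small $a$. This proves \eqref{freq}.

\subsection{Necessity of the corrections}\label{examples}

Let $\Omega$ be a ball, $\epsilon_0\equiv\epsilon_\infty$ and $\gamma_p=a^{1/2}$, and
fix a frequency for which \eqref{freq} holds with $h=0$. Then $\bm\gamma=0$ and
$|u_0|=1$. By \eqref{LS2}, $\|u_0\|_{L^2(D)}\lesssim\|u_1\|_{L^2(D)}$, so
\[
|\Im\epsilon_p|\int_D|u_1|^2\,dy\sim a^{7/2}\gg a^4 .
\]
Thus, for fixed $s>\tau(x,z)$, part (2) of Theorem \ref{main} determines
$\Psi_2/\Im\epsilon_p$ up to $o(1)$. We give two media in which the printed
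coefficient has a different limit.

(a) Let $c$ and $\rho$ be constant. Then $V$ and the series both vanish, and
$A=1/(2\pi c^3)$, as in Kirchhoff's formula. The printed coefficient is
$\alpha_{-1}|\nabla_y\tau|=1/(2\pi c^4)$, which is different unless $c=1$.

(b) Let $c\equiv1$ and $\rho=\exp(\eta b)$. Here $b\in C_c^\infty(\Omega)$ is
nonnegative, is not identically zero, and is supported in a small ball centred on
the ray from $x$ through $z$, beyond $z$. Since $\rho=1$ near the segment $[x,z]$,
we have $A(z)=1/(2\pi)$ and $\alpha_k(z,x)=0$ for all $k\ge0$. The printed series
therefore sums to zero.

Put $Y_\xi(y)=e^{-|y-\xi|}/(4\pi|y-\xi|)$. If $V(t,z)$ vanished for all
$t>\tau(x,z)$, then $\int_0^\infty e^{-t}G(x,t,z)\,dt$ would equal $Y_x(z)$, its
value at $\eta=0$. But this integral is the kernel of
$(1-\Delta+\eta\nabla b\cdot\nabla)^{-1}$ at $(x,z)$, and its derivative at
$\eta=0$ is
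\[
-\int Y_x\,\nabla b\cdot\nabla Y_z\,dy
=\int b\,(\nabla Y_x\cdot\nabla Y_z+Y_xY_z)\,dy>0,
\]
because the two gradients point in nearly the same direction on the support of
$b$. Hence, for small $\eta\ne0$, there is an $s>\tau(x,z)$ with
$\int_{\tau(x,z)}^s2rV(r,z)\,dr\ne0$. So $V$ cannot be replaced by the sum of the
series.

\begin{thebibliography}{99}

\bibitem{ADM}
H. Ammari, Y. Deng and P. Millien,
Surface plasmon resonance of nanoparticles and applications in imaging,
Arch. Ration. Mech. Anal. 220 (2016), 109--153.

\bibitem{ARYZ}
H. Ammari, M. Ruiz, S. Yu and H. Zhang,
Mathematical analysis of plasmonic resonances for nanoparticles: the full
Maxwell equations, J. Differential Equations 261 (2016), 3615--3669.

\bibitem{BCT}
J. M. Ball, Y. Capdeboscq and B. Tsering-Xiao,
On uniqueness for time harmonic anisotropic Maxwell's equations with piecewise
regular coefficients, Math. Models Methods Appl. Sci. 22 (2012);
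arXiv:1201.2006.

\bibitem{CDS}
M. Costabel, E. Darrigrand and H. Sakly,
The essential spectrum of the volume integral operator in electromagnetic
scattering by a homogeneous body,
C. R. Math. Acad. Sci. Paris 350 (2012), 193--197.

\bibitem{Friedlander}
F. G. Friedlander,
The Wave Equation on a Curved Space-Time, Cambridge University Press, 1975.

\bibitem{FP}
M. J. Friedman and J. E. Pasciak,
Spectral properties for the magnetization integral operator,
Math. Comp. 43 (1984), 447--453.

\bibitem{GSMaxwell}
A. Ghandriche and M. Sini,
Photo-acoustic inversion using plasmonic contrast agents: the full Maxwell
model, J. Differential Equations 341 (2022), 1--78; arXiv:2111.06269.

\bibitem{GS}
A. Ghandriche and M. Sini,
Simultaneous reconstruction of optical and acoustical properties in
photo-acoustic imaging using plasmonics, arXiv:2209.08482, 2022.
All references to this paper are to the arXiv text.

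\bibitem{Hormander}
L. H\"ormander,
The Analysis of Linear Partial Differential Operators III and IV,
Springer, 1985.

\bibitem{KK}
P. Kuchment and L. Kunyansky,
Mathematics of thermoacoustic tomography,
European J. Appl. Math. 19 (2008), 191--224.

\bibitem{Romanov}
V. G. Romanov,
On smoothness of a fundamental solution to a second order hyperbolic equation,
Siberian Math. J. 50 (2009), 700--705.

\bibitem{SS}
S. Senapati and M. Sini,
Minnaert frequency and simultaneous reconstruction of the density, bulk and
source in the time-domain wave equation, arXiv:2311.08114, 2023.

\bibitem{SU}
P. Stefanov and G. Uhlmann,
Thermoacoustic tomography with variable sound speed,
Inverse Problems 25 (2009), 075011.

\bibitem{TV}
F. Triki and M. Vauthrin,
Mathematical modeling of the photoacoustic effect generated by the heating of
metallic nanoparticles, Quart. Appl. Math. 76 (2018), 673--698.

\end{thebibliography}
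\end{document}
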